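\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\I}{\mathbf 1}
\newcommand{\M}{\mathscr M}
\newcommand{\Lam}{\mathfrak L}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ch}[1]{[\![#1]\!]}

\begin{document}

\title[The dual tree of the recursive triangulation]{A short proof that the dual tree of the recursive triangulation converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Throw random chords into a disk and discard those that cross a chord already present. Broutin and Sulzbach [\emph{Ann. Probab.} \textbf{43} (2015) 738--781] showed that the rescaled height process of the dual tree converges uniformly, almost surely and with all moments, so that the tree converges in the Gromov--Hausdorff sense. We give a short, self-contained proof. Exchangeability reduces the supremum norm to the value at one uniform point, and a single martingale inequality controls that value. This shows directly that the rescaled processes form a Cauchy sequence. We also recover the fixed-point characterization of the limit and the limit lamination, and we improve the rate of convergence.
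\end{abstract}

\maketitle

\section{Introduction and main results}

The random recursive triangulation of Curien and Le~Gall \cite{CLG} is built from a sequence of independent \emph{trials}. A trial is a pair of independent uniform points on the boundary of a disk. The chord between them is inserted if it meets none of the chords inserted earlier, and is discarded otherwise. The chords present after $n$ trials form a lamination $\Lam_n$, which cuts the disk into \emph{fragments}. Joining two fragments whenever they share a chord gives the dual tree $T_n$.

Curien and Le~Gall conjectured that $T_n$ has a scaling limit. Broutin and Sulzbach \cite{BS} proved this by establishing the uniform convergence of a function that encodes $T_n$. The purpose of this paper is to give a much shorter proof of their theorem. We fix the notation first, and then state the results and describe the method in Section~\ref{sec:results}.

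\subsection{Height processes, trees and laminations}

\subsubsection*{Notation}
We parametrize the circle by $[0,1]$ and write $\ch{u,v}$ for the chord with endpoints $u<v$. A fragment is identified with its trace on $[0,1]$, and its \emph{mass} is the Lebesgue measure of that trace. Throughout, $\xi$ is uniform on $[0,1]$ and independent of everything else. We discard the null event on which two of the sampled points coincide or one of them is $0$ or $1$. The supremum norm of a function is $\|f\|$, and the $L^p$ norm of a random variable is $\|Y\|_p$. We set
\[
\beta=\frac{\sqrt{17}-3}{2},\qquad a=\frac\beta2=0.2807\ldots>\frac14 .
\]

\subsubsection*{The height process}
Root $T_n$ at the fragment containing $0$, and let $d_n$ be its graph distance. The height of the fragment containing $s$ is given by the c\`adl\`ag function
\[
C_n(s)=\sum_{\ch{u,v}\text{ chord of }\Lam_n}\I_{[u,v)}(s),\qquad s\in[0,1].
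\]
Any two of the intervals $[u,v)$ are nested or have disjoint closures. So a closed interval $J$ cannot be covered by those among them that do not contain $J$, and
\begin{equation}\label{eq:min}
\min_J C_n=\#\{\text{chords }\ch{u,v}\text{ of }\Lam_n: J\subseteq[u,v)\}.
\end{equation}

\subsubsection*{Encoding by functions}
For a c\`adl\`ag function $f\ge0$ and $x\le y$, let
\[
d_f(x,y)=d_f(y,x)=f(x)+f(y)-2\inf_{[x,y]}f .
\]
The tree $(\mathcal T_f,d_f)$ is the quotient of $[0,1]$ by this pseudo-metric. By \eqref{eq:min}, $d_{C_n}(x,y)$ counts the chords that separate $x$ from $y$, so $\mathcal T_{C_n}$ is isometric to $(T_n,d_n)$. If $f$ is continuous and $0<x<y<1$, the chord $\ch{x,y}$ is \emph{$f$-compatible} when $f(s)>f(x)=f(y)$ for all $s\in(x,y)$. The lamination $\Lam_f$ is the closure of the union of the $f$-compatible chords.

\subsection{Main results and method of proof}\label{sec:results}

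Let $(U,V)$ have density $2$ on $\{0<u<v<1\}$, and put $W=1-(V-U)$. The two sides of the chord $\ch{U,V}$ have the local coordinates
\[
\varphi_0(s)=\frac{\Leb([0,s]\setminus[U,V])}{W},\qquad
\varphi_1(s)=\frac{\Leb([0,s]\cap[U,V])}{1-W}.
\]
For functions $f_0,f_1$ on $[0,1]$, define
\[
G(f_0,f_1)=W^\beta\, f_0\circ\varphi_0+\I_{[U,V)}\,(1-W)^\beta\, f_1\circ\varphi_1 .
\]
The fixed-point equation of \cite{CLG,BS} is
\begin{equation}\label{eq:fix}
Z\overset{d}{=}G(Z^{(0)},Z^{(1)}),
\end{equation}
where $Z^{(0)}$ and $Z^{(1)}$ are copies of the process $Z$, and $Z^{(0)}$, $Z^{(1)}$, $(U,V)$ are independent. The next two statements contain Theorems~1.1 and~1.2 of \cite{BS}.

\begin{theorem}\label{thm:main}
There is a continuous process $\M$ such that, as $n\to\infty$,
\[
\|n^{-\beta/2}C_n-\M\|\to0\qquad\text{almost surely and in $L^p$ for all }1\le p<\infty .
\]
The process $\M$ solves \eqref{eq:fix}, all moments of $\|\M\|$ are finite, and
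\begin{equation}\label{eq:c}
\E[\M(\xi)]=c:=\frac{\Gamma(3/2)\,\Gamma(2a+3/2)}{\Gamma(a+1)\,\Gamma(a+3/2)^2}.
\end{equation}
Every c\`adl\`ag solution $Z$ of \eqref{eq:fix} with $\E[Z(\xi)^2]<\infty$, in particular every one with $\E[\|Z\|^2]<\infty$, has the law of a constant multiple of $\M$.
\end{theorem}

\begin{theorem}\label{thm:tree}
Almost surely, $(T_n,n^{-\beta/2}d_n)\to(\mathcal T_\M,d_\M)$ in the Gromov--Hausdorff distance and $\Lam_n\to\Lam_\M$ in the Hausdorff distance.
\end{theorem}

\begin{rem}
The process constructed in \cite{CLG} is continuous and is the pointwise limit in probability of $n^{-\beta/2}C_n$. It is therefore almost surely equal to $\M$.
\end{rem}

\subsubsection*{The main ideas}
Let $n\le\ell\le2n$. The function $\ell^{-a}C_\ell-n^{-a}C_n$ is constant on each of the $2\ell+1$ gaps between the sampled points. Its values there depend only on the relative order of these points, and given that order, $\xi$ is equally likely to lie in any gap. Passing from the value at $\xi$ to the supremum therefore costs only a factor $(2\ell+1)^{1/p}$ in $L^p$. So it is enough to have a polynomial bound at $\xi$ with an exponent that does not depend on $p$.

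We get such a bound from a Doob martingale. Its increments have at most logarithmic size, and only about $\sqrt n$ of the trials insert a chord. The fluctuations are thus at most about $n^{1/4}$, which is small compared with $n^a$. The limit exists by completeness, and it is continuous because the jumps of $n^{-a}C_n$ have size $n^{-a}$.

Beyond elementary probability, the proof of Theorem~\ref{thm:main} uses Burkholder's inequality \eqref{eq:burk} and the classical identities \eqref{eq:pfaff} of Pfaff and Gauss. No result of \cite{BS} or \cite{CLG} is assumed anywhere.

\subsection{Related work}

The proof in \cite{BS} first constructs the limit by iterating $G$. A contraction argument then gives $L^2$ convergence at $\xi$, and a second one gives it in the supremum norm. Both are run again to obtain rates, which are carried to higher moments by induction. Uniqueness is derived from a contraction in the Zolotarev metric, and the expansion of the mean from contour integrals. Our argument needs none of these steps, but it keeps the idea, central to both \cite{CLG} and \cite{BS}, of looking first at a uniform point. Equations like \eqref{eq:fix} have since been studied in general frameworks \cite{BS2,Iz}, but we know of no other proof of the almost sure uniform convergence.

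Several ingredients below have earlier sources. Lemma~\ref{lem:chain} is a discrete-time form of the dissipative fragmentation found in \cite[Section~3]{CLG}, where its asymptotics are taken from the $L^2$ theory of Bertoin and Gnedin \cite{BG}. The identity $\Lam_\M=\overline{\bigcup_n\Lam_n}$ is also due to Curien and Le~Gall. The closest precedent for our martingale estimate is Curien's proof \cite{Cu} of almost sure pointwise convergence for partial match queries in quadtrees. He conditions at one intermediate time, bounds the largest cell and uses $2\beta>1$. That a new point is equally likely to fall in each gap is a familiar fact from the analysis of search trees \cite[Section~6.2.2]{Kn}. Our uniqueness proof is the $L^2$ coupling argument of R\"osler \cite{Ro}. Finally, the alternating sum for the mean appears in \cite[Theorem~1.3]{BS}, and the treatment of such sums by hypergeometric functions goes back to work on quadtrees \cite{FLLS}.

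\subsubsection*{Plan of the paper}
Section~\ref{sec:conv} proves the convergence in Theorem~\ref{thm:main}, apart from a short computation of the mean which is given in the Appendix. Section~\ref{sec:fix} deals with the fixed-point equation, and Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}.

\section{Convergence of the height process}\label{sec:conv}

Write $X_n=n^{-a}C_n$. The letter $K$ denotes finite constants that may depend on the exponents $p$ and $\delta$, and on nothing else.

\subsection{From a uniform point to the supremum}\label{sec:sup}

\begin{lem}\label{lem:gap}
For $1\le n\le\ell$ and $p\ge1$,
\[
\E\bigl[\|X_\ell-X_n\|^p\bigr]\le(2\ell+1)\,\E\bigl[|X_\ell(\xi)-X_n(\xi)|^p\bigr].
\]
\end{lem}

\begin{proof}
The $2\ell$ points of the first $\ell$ trials cut $[0,1]$ into $2\ell+1$ gaps, which we take closed on the left. On the $j$th gap, $X_\ell-X_n$ has a constant value $v_j$. Whether two chords cross depends only on the order of their endpoints, so $(v_j)_j$ is a function of the relative order of the $2\ell$ points. All $(2\ell+1)!$ orders of these points and $\xi$ are equally likely. Hence the index of the gap containing $\xi$ is uniform and independent of $(v_j)_j$. The right-hand side therefore equals $\E[\sum_j|v_j|^p]$, which is at least $\E[\max_j|v_j|^p]$.
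\end{proof}

The estimate we need at $\xi$ is the following.

\begin{prop}\label{prop:point}
For $p\ge2$ and $1\le n\le\ell\le2n$,
\[
\|X_\ell(\xi)-X_n(\xi)\|_p\le K\,n^{1/4-a}\log(2n).
\]
Moreover, $\E[X_n(\xi)]\to c$.
\end{prop}

We prove it in Section~\ref{sec:mart}, and first deduce the convergence from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}: convergence]
Fix $0<\delta<a-1/4$, and take any $p$ so large that $1/p<a-1/4-\delta$ and $p\delta>1$. By Lemma~\ref{lem:gap} and Proposition~\ref{prop:point},
\[
\bigl\|\,\|X_\ell-X_n\|\,\bigr\|_p\le Kn^{-\delta}\qquad\text{for }n\le\ell\le2n .
\]
So $\sum_j\|X_{2^{j+1}}-X_{2^j}\|$ is almost surely finite, and $X_{2^j}$ converges uniformly to a c\`adl\`ag process $\M$. Going from $n$ to the next power of two and then summing a geometric series, we get
\begin{equation}\label{eq:rate}
\bigl\|\,\|X_n-\M\|\,\bigr\|_p\le Kn^{-\delta}\qquad\text{for all }n\ge1 .
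\end{equation}
This gives convergence in every $L^p$, the finiteness of all moments of $\|\M\|$, and \eqref{eq:c}. Since $p\delta>1$, the sum $\sum_n\|X_n-\M\|^p$ has finite mean, so $\|X_n-\M\|\to0$ almost surely. The jumps of $X_n$ have size $n^{-a}$, so $\M$ is continuous. Note also that $\M\ge0$ and $\M(0)=\M(1)=0$.
\end{proof}

\subsection{The fragments between the root and a uniform point}

Let $R_{n,0},\dots,R_{n,C_n(\xi)}$ be the fragments on the path in $T_n$ from the root to the fragment containing $\xi$. We call this path the \emph{spine}. Its fragments have masses and \emph{positions}
\[
x_{n,i}=\Leb(R_{n,i}),\qquad \eta_{n,i}=\Leb(R_{n,i}\cap[0,\xi])/x_{n,i}.
\]
At time $0$ there is one fragment, of mass $1$ and position $\xi$. Let $\x_n=(x_{n,i})_i$ and $\F_n=\sigma(\x_0,\dots,\x_n)$. Thus the filtration records the masses but not the positions. For bounded measurable $f$ on $[0,1]$, set
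\[
S_n(f)=\sum_if(x_{n,i}),\qquad
Pf(x)=(1-x^2)f(x)+x^2\int_0^1f(wx)\,(4w-2w^2)\,dw .
\]

\begin{lem}\label{lem:chain}
Given $\F_n$, the positions $\eta_{n,i}$ are independent and uniform on $[0,1]$. Moreover,
\[
\Prob(\x_{n+1}\ne\x_n\mid\F_n)=\sum_ix_{n,i}^2,\qquad \E[S_{n+1}(f)\mid\F_n]=S_n(Pf).
\]
\end{lem}

\begin{proof}
Consider the first step, with chord $\ch{U,V}$. A change of variables shows that $W$ has density $2w$, and that $U/W$ is uniform and independent of $W$. Given $(U,V)$, there are two cases.
\begin{itemize}
\item With probability $W$, the point $\xi$ is outside $[U,V]$. Then $\x_1=(W)$, and the position $\varphi_0(\xi)$ is uniform.
\item With probability $1-W$, it is inside. Then $\x_1=(W,1-W)$, the first position is $\varphi_0(\xi)=U/W$, and the second position $\varphi_1(\xi)$ is uniform.
\end{itemize}
These probabilities do not involve $U/W$, so the positions are independent and uniform given $\x_1$. Also,
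\[
\E[S_1(f)]=\int_0^1\bigl(f(w)+(1-w)f(1-w)\bigr)\,2w\,dw=\int_0^1f(w)\,(4w-2w^2)\,dw .
\]

Now assume the claim about the positions at time $n$. The next trial changes the spine exactly when both of its points fall in the same $R_{n,i}$. Given $\xi$ and the first $n$ trials, this has probability $x_{n,i}^2$, which does not involve the positions. On that event, map $R_{n,i}$ to $[0,1]$ by $s\mapsto\Leb(R_{n,i}\cap[0,s])/x_{n,i}$. The two new points become independent uniform points, and $\xi$ becomes $\eta_{n,i}$. Given $\F_n$ and $i$, this fragment therefore undergoes a copy of the first step, with masses multiplied by $x_{n,i}$. The copy is independent of the other positions, which do not change. This proves both formulas, and the claim about the positions at time $n+1$.
\end{proof}

The operator $P$ acts on powers through the decreasing function
\begin{equation}\label{eq:q}
q(\theta)=\int_0^1w^\theta(4w-2w^2)\,dw=1-\frac{(\theta-\beta)(\theta+\beta+3)}{(\theta+2)(\theta+3)},\qquad\theta\ge0 .
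\end{equation}
In particular $q(0)=4/3$, $q(\beta)=1$ and $q(1)=5/6$. Let $Y_n=S_n(1)=C_n(\xi)+1$ be the number of fragments on the spine, and let $g_n=P^n1$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:cond}
\E[Y_n\mid\F_k]=S_k(g_{n-k})\qquad\text{for }k\le n .
\end{equation}
The polynomials $g_n$ are explicit, and the Appendix derives the following estimate.

\begin{lem}\label{lem:mean}
Uniformly in $n\ge0$ and $x\in[0,1]$, we have $g_n(x)=c\,n^ax^\beta+O(1)$.
\end{lem}

\subsection{The martingale estimate}\label{sec:mart}

We use Burkholder's inequality \cite[Theorem~21.1]{Bu}: if $p\ge2$ and $\Delta_1,\dots,\Delta_\ell$ are martingale differences for a filtration $(\F_k)$, then
\begin{equation}\label{eq:burk}
\Bigl\|\sum_k\Delta_k\Bigr\|_p\le K\,\Bigl\|\Bigl(\sum_k\E[\Delta_k^2\mid\F_{k-1}]+\max_k\Delta_k^2\Bigr)^{1/2}\Bigr\|_p .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
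Since $\E[Y_n]=g_n(1)$, Lemma~\ref{lem:mean} gives $\E[X_n(\xi)]\to c$. Put $\rho=(\ell/n)^a\in[1,2]$ and $D=Y_\ell-\rho Y_n$. Then $X_\ell(\xi)-X_n(\xi)=\ell^{-a}(D+\rho-1)$, so it remains to show that $\|D\|_p\le Kn^{1/4}\log(2n)$.

\emph{The largest mass.} Let $x_k^*=\max_ix_{k,i}$, and set
\[
h_k=1+k(x_{k-1}^*)^2,\qquad H=\max_{1\le k\le2n}h_k .
\]
For $y>0$, the function $f(x)=x\I_{\{x>y\}}$ satisfies $f(wx)\le wf(x)$ for $w\in[0,1]$. As $q(1)=5/6$, this gives $Pf\le e^{-y^2/6}f$, and so
\[
\Prob(x_k^*>y)\le y^{-1}\E[S_k(f)]\le y^{-1}e^{-ky^2/6}.
\]
Take $y=\sqrt{t/k}$ with $t\ge1$ and sum over $1\le k<2n$. Since $h_{k+1}\le2+k(x_k^*)^2$, we obtain $\Prob(H>2+t)\le(2n)^{3/2}e^{-t/6}$. Hence
\begin{equation}\label{eq:H}
\|H\|_p\le K\log(2n).
\end{equation}

\emph{The increments.} For $0\le k\le\ell$, let $f_k=g_{\ell-k}-\rho\,g_{n-k}$, with the convention that $g_j=0$ for $j<0$. We have $0\le n^a-(n-k)_+^a\le k^a$, so Lemma~\ref{lem:mean} gives $g_{n-k}(x)=cn^ax^\beta+O(1+k^ax^\beta)$. The same holds with $\ell$ in place of $n$. The main terms cancel in $f_k$, and therefore
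\begin{equation}\label{eq:fk}
|f_k(x)|\le K\bigl(1+(kx^2)^a\bigr)\le K(1+kx^2)^{1/2}.
\end{equation}
In particular $|\E[D]|=|f_0(1)|\le K$. By \eqref{eq:cond}, and because $Y_n$ is $\F_{k-1}$-measurable for $k>n$, the Doob martingale of $D$ has increments
\[
\Delta_k:=\E[D\mid\F_k]-\E[D\mid\F_{k-1}]=J_k-\E[J_k\mid\F_{k-1}],
\qquad J_k=S_k(f_k)-S_{k-1}(f_k),
\]
for $1\le k\le\ell$. If $\x_k=\x_{k-1}$, then $J_k=0$. Otherwise $J_k$ is a sum of at most three terms $\pm f_k(x)$ with $x\le x_{k-1}^*$, so $J_k^2\le Kh_k$ by \eqref{eq:fk}. The masses add up to at most one, so the conditional probability of the second case is
\[
r_k:=\sum_ix_{k-1,i}^2\le x_{k-1}^*\le\sqrt{H/k}.
\]
As $h_k$ is $\F_{k-1}$-measurable, we get $\Delta_k^2\le Kh_k$ and $\E[\Delta_k^2\mid\F_{k-1}]\le Kh_kr_k$. Now \eqref{eq:burk} yields
\begin{equation}\label{eq:final}
\|D-\E[D]\|_p\le K\,\Bigl\|H^{1/2}\Bigl(1+\sum_{k\le\ell}r_k\Bigr)^{1/2}\Bigr\|_p .
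\end{equation}
Finally, $\sum_{k\le\ell}r_k\le3\sqrt{Hn}$ and $H\ge1$. The right-hand side of \eqref{eq:final} is thus at most $Kn^{1/4}\|H\|_p$, and \eqref{eq:H} completes the proof.
\end{proof}

\begin{rem}
A better rate follows at little cost, although the theorems do not need it. We have $r_k=3\,\E[Y_k-Y_{k-1}\mid\F_{k-1}]$. For nonnegative variables $z_k$, one has $\|\sum\E[z_k\mid\F_{k-1}]\|_p\le K\|\sum z_k\|_p$ by \cite[Theorem~16.1]{Bu}. Together with \eqref{eq:rate}, this gives $\|\sum_{k\le\ell}r_k\|_p\le K\|Y_\ell\|_p\le Kn^a$. Applying the Cauchy--Schwarz inequality in \eqref{eq:final}, we may then replace $1/4$ by $a/2$ in Proposition~\ref{prop:point}. So \eqref{eq:rate} holds for all $p$ and all $\delta<\beta/4=0.140\ldots$, whereas \cite[Proposition~3.6]{BS} has $\delta<\beta-1/2=0.061\ldots$
\end{rem}

\section{The fixed-point equation}\label{sec:fix}

\begin{proof}[Proof of Theorem~\ref{thm:main}: $\M$ is a solution]
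Let $\ch{U,V}$ be the first chord. Apply $\varphi_0$ to the later trials with both points outside $[U,V]$, and $\varphi_1$ to those with both points inside. All other trials are discarded by the process. We obtain two copies of the sequence of trials, independent of each other and of $(U,V)$. Let $\Lam^{(i)}_n$, $C_n^{(i)}$ and $\M^{(i)}$, for $i=0,1$, be the objects built from them. If $I_i(n)$ of the trials $2,\dots,n$ go to the $i$th copy, then
\[
C_n=C^{(0)}_{I_0(n)}\circ\varphi_0+\I_{[U,V)}\bigl(1+C^{(1)}_{I_1(n)}\circ\varphi_1\bigr).
\]
Almost surely, $I_0(n)/n\to W^2$ and $I_1(n)/n\to(1-W)^2$. Dividing by $n^a$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:as}
\M=G(\M^{(0)},\M^{(1)})\qquad\text{almost surely},
\end{equation}
which implies \eqref{eq:fix}.
\end{proof}

In terms of the spine at time $1$, the definition of $G$ reads
\begin{equation}\label{eq:Gxi}
G(f_0,f_1)(\xi)=\sum_ix_{1,i}^\beta\,f_i(\eta_{1,i}).
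\end{equation}
The sum has one term with probability $2/3$ and two terms with probability $1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}: uniqueness]
Let $Z$ be a c\`adl\`ag solution with $\E[Z(\xi)^2]<\infty$, and put $\lambda=\E[Z(\xi)]/c$. Start from any coupling $(Z_0,Z_0')$ of $Z$ and $\lambda\M$. Obtain $(Z_{k+1},Z_{k+1}')$ by applying $G$ in each coordinate to two independent copies of $(Z_k,Z_k')$, with the same independent pair $(U,V)$. Each $(Z_k,Z_k')$ is again a coupling of $Z$ and $\lambda\M$, so $D_k=Z_k-Z_k'$ satisfies $\E[D_k(\xi)]=0$.

By linearity, $D_{k+1}(\xi)$ is given by \eqref{eq:Gxi}, with independent copies of $D_k$ in place of $f_0$ and $f_1$. By Lemma~\ref{lem:chain}, the terms of that sum are independent and centered given $\x_1$. Hence
\[
\E[D_{k+1}(\xi)^2]=\E\Bigl[\sum_ix_{1,i}^{2\beta}\Bigr]\,\E[D_k(\xi)^2]=q(2\beta)\,\E[D_k(\xi)^2].
\]
Since $q(2\beta)<1$, we get $\E\int_0^1(Z_k-Z_k')^2\to0$. The averages of $Z$ over any finitely many intervals therefore have the same joint law as those of $\lambda\M$. By right-continuity, the two processes have the same finite-dimensional distributions on $[0,1)$. At the point $1$, equation \eqref{eq:fix} reads $Z(1)\overset d=W^\beta Z^{(0)}(1)$, and iterating it gives $Z(1)=0=\lambda\M(1)$. Thus $Z\overset d=\lambda\M$.
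\end{proof}

\section{Convergence of the dual tree and of the lamination}\label{sec:tree}

The convergence of the tree is immediate from Theorem~\ref{thm:main}. To identify the limit lamination we need one more fact.

\begin{lem}\label{lem:pos}
Almost surely, $\M(s)>0$ for all $s\in(0,1)$.
\end{lem}

\begin{proof}
Let $z=\Prob(\M(\xi)=0)$. By \eqref{eq:as}, \eqref{eq:Gxi} and Lemma~\ref{lem:chain}, we have $z=\frac23z+\frac13z^2$. Since $c>0$ excludes $z=1$, it follows that $z=0$.

Let $\xi'$ be another independent uniform point, and let $z'$ be the probability that $\M$ has a zero in the closed interval between $\xi$ and $\xi'$. As $\M\ge W^\beta\M^{(0)}\circ\varphi_0$, such a zero gives a zero of $\M^{(0)}$ between $\varphi_0(\xi)$ and $\varphi_0(\xi')$. With probability $1/6$, both $\xi$ and $\xi'$ lie in $[U,V]$. Both images then equal the uniform variable $U/W$, at which $\M^{(0)}$ is almost surely positive because $z=0$. On the complementary event at most one image equals $U/W$, and the two images are independent and uniform, as in the first step of the proof of Lemma~\ref{lem:chain}. They are also independent of $\M^{(0)}$. So $z'\le\frac56z'$, that is, $z'=0$. By Fubini's theorem, almost surely $\M$ has no zero in $[s,t]$ for almost every pair $s<t$, which proves the lemma.
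\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The space $(T_n,n^{-a}d_n)$ is isometric to $\mathcal T_{X_n}$. Pairing the classes of each $s\in[0,1]$ gives a correspondence between $\mathcal T_{X_n}$ and $\mathcal T_\M$, with distortion $\sup|d_{X_n}-d_\M|\le4\|X_n-\M\|$. The Gromov--Hausdorff distance is at most half the distortion of any correspondence \cite[Theorem~7.3.25]{BBI}, so it tends to zero almost surely.

The increasing compact sets $\Lam_n$ converge to $\Lam_\infty=\overline{\bigcup_n\Lam_n}$. It remains to show that $\Lam_\infty=\Lam_\M$.

We first prove, by induction on $n$, that almost surely all chords of $\Lam_n$ are $\M$-compatible. For the first chord $\ch{U,V}$, this follows from \eqref{eq:as} and Lemma~\ref{lem:pos} applied to $\M^{(1)}$. Any other chord $\ch{u,v}$ of $\Lam_n$ is sent by one of the maps $\varphi_i$ to a chord of $\Lam^{(i)}_{n-1}$, which is $\M^{(i)}$-compatible by induction. This map sends $(u,v)$ into $(\varphi_i(u),\varphi_i(v))$. If $i=1$, then $\M-(1-W)^\beta\M^{(1)}\circ\varphi_1$ is constant on $[u,v]$. If $i=0$, then $\M\ge W^\beta\M^{(0)}\circ\varphi_0$, with equality at $u$ and $v$. In both cases $\ch{u,v}$ is $\M$-compatible. Hence $\Lam_\infty\subseteq\Lam_\M$.

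Conversely, let $\ch{x,y}$ be $\M$-compatible, and let $J=[x+\varepsilon,y-\varepsilon]$ with $0<\varepsilon<(y-x)/2$. By uniform convergence,
\[
\min_JC_n>\max\{C_n(x),C_n(y)\}
\]
for large $n$. By \eqref{eq:min}, the left-hand side counts the chords $\ch{u,v}$ of $\Lam_n$ with $J\subseteq[u,v)$. These intervals are nested, so the inequality shows that the smallest one contains neither $x$ nor $y$. Its endpoints are then within $\varepsilon$ of $x$ and $y$. Letting $\varepsilon\to0$ gives $\ch{x,y}\subseteq\Lam_\infty$, and so $\Lam_\M\subseteq\Lam_\infty$.
\end{proof}

\appendix
\section{The mean at a uniform point: proof of Lemma~\ref{lem:mean}}

Let $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$, and let
\[
F(\alpha,\alpha';\gamma;z)=\sum_{k\ge0}\frac{(\alpha)_k(\alpha')_k}{k!\,(\gamma)_k}z^k
\]
be the hypergeometric series. We use the identities of Pfaff and Gauss \cite[Theorems~2.2.5 and~2.2.2]{AAR}, which hold for small $|z|$ and for $\gamma>\alpha+\alpha'$, respectively:
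\begin{equation}\label{eq:pfaff}
\begin{aligned}
F\Bigl(\alpha,\gamma-\alpha';\gamma;\frac z{z-1}\Bigr)&=(1-z)^\alpha F(\alpha,\alpha';\gamma;z),\\
F(\alpha,\alpha';\gamma;1)&=\frac{\Gamma(\gamma)\,\Gamma(\gamma-\alpha-\alpha')}{\Gamma(\gamma-\alpha)\,\Gamma(\gamma-\alpha')}.
\end{aligned}
\end{equation}

\subsection*{An exact expression}
The operator $P-\mathrm{Id}$ sends $x^{2j}$ to $-(1-q(2j))\,x^{2j+2}$. The binomial theorem and \eqref{eq:q} therefore give
\begin{equation}\label{eq:gn}
g_n(x)=\sum_{k=0}^n\binom nk(-1)^k\pi_k\,x^{2k},\qquad
\pi_k=\prod_{j=0}^{k-1}\bigl(1-q(2j)\bigr)=\frac{(-a)_k\,(a+3/2)_k}{k!\,(3/2)_k}.
\end{equation}
Put $\mu(n)=g_n(1)$. Using $\sum_n\binom nkz^n=z^k/(1-z)^{k+1}$ and then Pfaff's identity, we find, for small $|z|$,
\[
\sum_{n\ge0}\mu(n)z^n=\frac1{1-z}\,F\Bigl(-a,a+\frac32;\frac32;\frac z{z-1}\Bigr)
=(1-z)^{-1-a}\,F\Bigl(-a,-a;\frac32;z\Bigr).
\]
Thus $\mu(n)=\sum_{j\ge0}e_{n-j}b_j$, where $e_j$ and $b_j$ are the coefficients of the two factors on the right, and $e_j=0$ for $j<0$.

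\subsection*{Asymptotics}
By Stirling's formula, $e_j=j^a/\Gamma(a+1)+O(1)$ for $j\ge0$, and $b_j=O(j^{-2a-5/2})$. The first estimate gives $e_{n-j}=n^a/\Gamma(a+1)+O(1+j^a)$ for all $n,j\ge0$. The second shows that $\sum_j|b_j|(1+j^a)<\infty$. With Gauss's identity, we conclude that
\[
\mu(n)=\frac{F(-a,-a;3/2;1)}{\Gamma(a+1)}\,n^a+O(1)=c\,n^a+O(1).
\]

For general $x$, let $B$ be binomial with parameters $n$ and $x^2$, and let $t=nx^2$ be its mean. Since $\E\binom Bk=\binom nkx^{2k}$, formula \eqref{eq:gn} shows that
\[
g_n(x)=\E[\mu(B)]=c\,\E[B^a]+O(1).
\]
If $t\le1$, then $0\le\E[B^a]\le t^a\le1$ by Jensen's inequality. If $t>1$, the bound $|u^a-1|\le|u-1|$ for $u\ge0$ gives
\[
\E|B^a-t^a|\le t^{a-1}\,\E|B-t|\le t^{a-1/2}\le1 .
\]
In both cases $\E[B^a]$ is within $1$ of $t^a=n^ax^\beta$, and Lemma~\ref{lem:mean} follows. \qed

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy (1999). \emph{Special Functions}. Cambridge Univ. Press.

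\bibitem{BG} J. Bertoin and A.~V. Gnedin (2004). Asymptotic laws for nonconservative self-similar fragmentations. \emph{Electron. J. Probab.} \textbf{9} 575--593.

\bibitem{BS} N. Broutin and H. Sulzbach (2015). The dual tree of a recursive triangulation of the disk. \emph{Ann. Probab.} \textbf{43} 738--781. arXiv:1211.1343.

\bibitem{BS2} N. Broutin and H. Sulzbach (2016). Self-similar real trees defined as fixed points and their geometric properties. arXiv:1610.05331.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov (2001). \emph{A Course in Metric Geometry}. Amer. Math. Soc.

\bibitem{Bu} D.~L. Burkholder (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1} 19--42.

\bibitem{Cu} N. Curien (2011). Strong convergence of partial match queries in random quadtrees. arXiv:1109.5579.

\bibitem{CLG} N. Curien and J.-F. Le~Gall (2011). Random recursive triangulations of the disk via fragmentation theory. \emph{Ann. Probab.} \textbf{39} 2224--2270. arXiv:1006.0792.

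\bibitem{FLLS} P. Flajolet, G. Labelle, L. Laforest and B. Salvy (1995). Hypergeometrics and the cost structure of quadtrees. \emph{Random Structures Algorithms} \textbf{7} 117--144.

\bibitem{Iz} L. Iziquel (2022). Self-similar random structures defined as fixed points of distributional equations. arXiv:2204.10781.

\bibitem{Kn} D.~E. Knuth (1973). \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}. Addison-Wesley.

\bibitem{Ro} U. R\"osler (1991). A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} 85--100.

\end{thebibliography}

\end{document}
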